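# High-frequency estimation of the kernel and the driving noise of an arbitrary minimum phase moving average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brockwell, Ferrazzano and Klüppelberg (2013) proposed to estimate the kernel $g$ of a continuous-time moving average (CMA) by fitting a long autoregression to observations at times $\Delta,\dots,n\Delta$. We prove that this method is consistent in $L^2(0,\infty)$ for *every* minimum phase kernel and *every* finite-variance Lévy driver, with or without independent ergodic volatility, whenever $\Delta\to0$ and $n\Delta\to\infty$. No smoothness, decay, mixing or higher moments are assumed. The residuals recover the driving noise. We determine the range of admissible autoregressive orders, and within it we characterize consistency by one observable statistic. For Gaussian processes with power-law spectra we also find the minimax rate and construct an asymptotically normal and efficient estimator.

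## 1 Introduction

The subject of this paper is statistical inference for the causal moving average

$$Y_t=\int_{-\infty}^t g(t-u)\,dM_u,\qquad dM_u=\sigma_u\,dL_u,\qquad t\in\mathbb R. \tag{1.1}$$

Here $L$ is a Lévy process with $\mathbb EL_1=0$ and $\mathbb EL_1^2=1$. The volatility $\sigma\ge0$ is measurable, strictly stationary, ergodic and independent of $L$, with $\mathbb E\sigma_0^2=1$. The choice $\sigma\equiv1$ gives the Lévy-driven CMA process. Since the increments of $L$ are mixing, $Y$ and the increments of $M$ are jointly ergodic. The autocovariance of $Y$ is $\gamma(h)=\int g(t)g(t+h)dt$.

Write $\tilde h(\zeta)=\mathcal Fh(\zeta)=\int e^{i\zeta t}h(t)dt$ and $\Pi_y(dx)=y\,dx/(\pi(x^2+y^2))$, and put $\Pi=\Pi_1$. Every $h\in L^2(0,\infty)$ satisfies

$$\log|\tilde h(x+iy)|\le(\Pi_y*\log|\tilde h|)(x),\qquad y>0. \tag{1.2}$$

Our only assumption on the real kernel $g\in L^2(0,\infty)$ is that it is *minimum phase*: equality holds in (1.2), and $\tilde g(i)>0$. Every even integrable $f$ with $\log f\in L^1(\Pi)$ equals $|\tilde g|^2$ for exactly one such kernel (Dym and McKean (1976), Chapter 2). Thus every spectrum that a causal moving average can have is allowed. An integrable kernel whose transform has no zero in the closed upper half-plane is minimum phase up to a delay and a sign, neither of which can be identified.

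Brockwell et al. (2013) studied the step function

$$g^\Delta(t)=\sigma_\Delta\Delta^{-1/2}\psi^\Delta_{\lfloor t/\Delta\rfloor},\qquad t\ge0, \tag{1.3}$$

formed from the Wold coefficients $\psi_j^\Delta$ and innovation variance $\sigma_\Delta^2$ of the sampled sequence. They estimated it by the innovations and Durbin–Levinson algorithms. Their limit theorems concern the first algorithm, for Gaussian CARMA and Lévy-driven Ornstein–Uhlenbeck processes. The second performed better in their simulations and was the one applied to turbulence data.

That application lies outside the available theory. In the turbulence model of Ferrazzano and Klüppelberg (2012), the spectrum decays faster than any power and the driving noise is intermittent. Ferrazzano and Fuchs (2013) showed that the exact Wold innovations of a sampled invertible CARMA process recover $L$, and suggested that this should extend to more general kernels. Sauri (2015) recovers $L$ from a continuous record when the kernel is known. Kampf, Shevchenko and Spodarev (2017) estimate regular positive definite kernels of stable moving averages, for which no phase has to be found. The relation between discrete and continuous Wold representations was studied earlier by Marcet (1991).

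The discrete-time theory does not fill the gap. Berk (1974) treats autoregressions of order $o(n^{1/3})$, assuming fourth moments and a spectral density bounded away from zero and infinity. Poskitt (2007) allows long memory and spectral zeros, at orders below $\sqrt n$. Bhansali (1974) and Krampe, Kreiss and Paparoditis (2018) factorize spectral estimates. All of these concern one fixed sequence. Here the sequence changes with $\Delta$, and its innovation variance tends to zero.

In Section 2 we show that the logarithm of the periodogram is asymptotically uniformly integrable for every process (1.1). Section 3 deduces the main result, the consistency of the Durbin–Levinson estimator, and Section 4 recovers $M$ from the fitted residuals. Section 5 shows that the conditions on the order cannot be removed, and gives an estimator with no tuning parameter. Section 6 treats rates and efficiency in the Gaussian case. The two longest proofs are in the Appendix.

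Throughout, $X_j=Y_{j\Delta}$ and $T=n\Delta$. All limits are taken along an arbitrary sequence with $\Delta\to0$ and $T\to\infty$. We put $r=e^{-\Delta}$ and $s(\zeta)=(e^{i\zeta\Delta}-1)/(i\zeta\Delta)$. The norms of $L^2(\mathbb R)$, $L^2[0,\tau]$ and $L^1(\Pi)$ are $\|\cdot\|$, $\|\cdot\|_\tau$ and $\|\cdot\|_\Pi$. We write $\log^-=\max(-\log,0)$, and $c,C$ are positive constants that may change from line to line.

## 2 The periodogram of the sampled sequence

Let $Y^\sharp=\sum_{j=1}^nX_j\mathbf 1_{[j\Delta,(j+1)\Delta)}$. Then $Y^\sharp(t)=\int g_u(t-u)dM_u$, where

$$g_u(t)=\sum_{j=1}^n g(j\Delta-u)\mathbf 1_{[j\Delta,(j+1)\Delta)}(t+u)$$

vanishes for $t\le0$. Define

$$F(x)=\frac{\mathcal FY^\sharp(x)}{\sqrt T}=\frac1{\sqrt T}\int e^{ixu}\tilde g_u(x)\,dM_u,\qquad N(x)=\frac1{\sqrt T}\int_0^Te^{ixu}dM_u. \tag{2.1}$$

The function $R_n(h)=T^{-1}\int Y^\sharp(t)Y^\sharp(t+h)dt$ has transform $|F|^2$. It is piecewise linear, and $R_n(j\Delta)$ is the sample autocovariance $\hat\gamma(j)=n^{-1}\sum_{l=1}^{n-j}X_lX_{l+j}$.

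**Lemma 2.1.** *We have $\mathbb E\|F-\tilde gN\|^2\to0$ and $T^{-1}\int_0^T\|g_u-g\|^2du\to0$. Moreover $\mathbb E|R_n(h)-\gamma(h)|\to0$ for every $h$.*

*Proof.* The process $Y^\circ(t)=\int_0^Tg(t-u)dM_u$ has transform $\sqrt T\tilde gN$, and

$$T^{-1}\mathbb E\|Y^\circ-Y\mathbf 1_{[0,T]}\|^2=2\int\min(1,t/T)g(t)^2dt\to0 .$$

Mean-square continuity gives $T^{-1}\mathbb E\|Y^\sharp-Y\mathbf 1_{[0,T]}\|^2\to0$. Hence

$$T^{-1}\mathbb E\|Y^\sharp-Y^\circ\|^2=T^{-1}\int\|g_u-\mathbf 1_{[0,T]}(u)g\|^2du\to0,$$

which proves the first two claims. For the third, replace $Y^\sharp$ by $Y\mathbf 1_{[0,T]}$ and apply the $L^1$ ergodic theorem. □

In particular, every subsequence has a further subsequence along which, almost surely,

$$R_n(0)\to\|g\|^2\quad\text{and}\quad R_n\to\gamma\ \text{ in }L^1_{\rm loc}. \tag{2.2}$$

Divide $\mathbb R$ into cells $[j\epsilon,(j+1)\epsilon)$, and let $\mathcal A$ replace a function by its $\Pi$-average on each cell. Let $G$ be a standard complex normal variable, so that $|G|^2$ is exponential with mean one.

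**Lemma 2.2.** *Let $\epsilon\to0$ and $\epsilon T\to\infty$, and let $\chi:\mathbb C\to\mathbb R$ be bounded and Lipschitz. Then $\mathbb E\|\mathcal A\chi(N)-\mathbb E\chi(G)\|_\Pi\to0$. The same holds with $F/\tilde g$ in place of $N$.*

*Proof.* By Lemma 2.1, $F/\tilde g-N\to0$ in $\mathbb P\otimes\Pi$-measure, so it suffices to treat $N$. Choose a cell according to $\Pi$, and draw $x,x'$ independently from $\Pi$ conditioned on that cell. Expanding the square of $\mathcal A\chi(N)-\mathbb E\chi(G)$, we see that it is enough to show that $(N(x),N(x'))$ converges in law to two independent copies of $G$.

Condition on $\sigma,x,x'$. The characteristic exponent of $L$ is $-z^2(1+e(z))/2$, with $e$ bounded and $e(z)\to0$ as $z\to0$. So the log-characteristic function of the pair differs from its quadratic part by a term of expected modulus at most

$$C\,\mathbb E\Big[\sigma_0^2\sup_{|z|\le C\sigma_0/\sqrt T}|e(z)|\Big]\to0 .$$

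The conditional second moments are $T^{-1}\int_0^T\sigma_u^2e^{i\lambda u}du$ with $\lambda\in\{0,2x,2x',x\pm x'\}$. For $\lambda=0$ the limit is 1. Each other $\lambda$ has a density bounded by $C/\epsilon$. By Plancherel's theorem, the contribution of $\sigma_u^2\wedge K$ then has mean square at most $CK^2/(\epsilon T)$. The rest has expected modulus at most $\mathbb E(\sigma_0^2-K)^+$, which is small for large $K$. □

Spectral factorization depends on $\log|F|$, and these lemmas do not prevent $|F|$ from being extremely small on a small set of frequencies. The following theorem, proved in the Appendix, controls that possibility.

**Theorem 2.3.** *For every $\eta>0$,*

$$\lim_{K\to\infty}\limsup_n\ \mathbb P\Big(\int(\log^-|F|-K)^+d\Pi>\eta\Big)=0 .$$

*Consequently $\int\log^-|F|\,d\Pi=O_P(1)$, and $\int_{B_n}\log^-|F|\,d\Pi=o_P(1)$ for any random sets $B_n$ with $\Pi(B_n)=o_P(1)$.*

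**Remark 2.4.** For a fixed non-Gaussian sequence, the log-periodogram has been treated by Edgeworth expansions, under moment and smoothness conditions on the noise (Chen and Hannan (1980), Faÿ (2008)). In Theorem 2.3 the observations may be discrete, the spectrum may have zeros, and frequencies of unbounded size must be controlled.

## 3 The convergence of the Durbin–Levinson estimator

Let $\hat\phi_k(z)=1-\sum_{j=1}^k\hat\phi_{kj}z^j$ and $\hat v_k$ be the Yule–Walker polynomial and innovation variance of order $k$, computed from $\hat\gamma$. They exist unless $\hat\gamma(0)=0$, an event of vanishing probability which we ignore. Expand $1/\hat\phi_k(z)=\sum_j\hat\psi_{kj}z^j$ and put

$$\hat g_k(t)=\sqrt{\hat v_k/\Delta}\ \hat\psi_{k,\lfloor t/\Delta\rfloor}\quad(t\ge0),\qquad \beta_k=\frac{r^k|\hat\phi_k(1/r)|}{\hat\phi_k(r)}.$$

Thus $\hat g_k$ is the Durbin–Levinson estimator of Brockwell et al. (2013), and $\beta_k$ is computed from the same fit.

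**Theorem 3.1.** *Let $Y$ be any process (1.1) with minimum phase kernel $g$. Let $p$ be integers with $p\Delta\to\infty$ and $p/n\to0$.*

*(i) Let $k\le p$ be any random orders with $k\Delta\to\infty$ in probability. Then*

$$\|\hat g_k-g\|\xrightarrow{P}0\quad\text{if and only if}\quad\beta_k\xrightarrow{P}0 .$$

*(ii) We have $\Delta\sum_{k=0}^p\beta_k^2=O_P(1)$.*

*(iii) If $\hat k$ minimizes $\beta_k$ over $p/2\le k\le p$, then $\|\hat g_{\hat k}-g\|\xrightarrow{P}0$. Also $p^{-1}\sum_{k=1}^p\|\hat g_k-g\|^2\xrightarrow{P}0$.*

The choice $p=\lfloor\sqrt{n/\Delta}\rfloor$ is always admissible. So a single procedure is consistent for all $g$, $L$ and $\sigma$, whatever the relative speeds of $\Delta$ and $T$.

**Example 3.2.** The theorem covers all gamma kernels $t^{\nu-1}e^{-\lambda t}$ with $\nu>1/2$ and $\lambda>0$, although $\mathbb EY_0^4=\infty$ if $\nu\le3/4$ and $L$ has jumps. It covers long-memory kernels, and the kernel $\mathbf 1_{[0,1]}$, whose spectrum has infinitely many zeros. It also covers $\tilde g(\zeta)=\exp(-\sqrt{1-i\zeta})$, whose spectrum decays faster than any power.

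Let $\mu$ be the image of $|F(x)|^2dx/2\pi$ under $x\mapsto e^{ix\Delta}$. Its trigonometric moments are the $\hat\gamma(j)$. The main step is to show that filters of length $o(n)$ cannot overfit, in the following sense.

**Proposition 3.3.** *Under the assumptions of Theorem 3.1,*

$$\inf\Big\{\int|a|^2d\mu:\ a\text{ a polynomial},\ \deg a\le p,\ |a(r)|=1\Big\}\ge2\tilde g(i)^2-o_P(1).$$

*Proof.* Reflecting a zero of $a$ out of the unit disc preserves $|a|$ on the circle and increases $|a(r)|$. We may therefore restrict attention to $a$ with no zeros in the open disc, $|a(r)|=1$ and $\int|a|^2d\mu\le2\tilde g(i)^2$. All bounds below are uniform in such $a$.

Put $v(x)=\log|a(e^{ix\Delta})|^2$, so that $\int v\,d\Pi=0$. Since $v^+\le|aF|^2+2\log^-|F|$, Theorem 2.3 gives

$$\|v\|_\Pi=2\int v^+d\Pi\le\Theta:=8\tilde g(i)^2+4\int\log^-|F|\,d\Pi=O_P(1).$$

*Step 1: $v$ is nearly constant on cells.* Because $p\Delta/T\to0$, we can choose $\epsilon$ and $y$ with $\epsilon T\to\infty$, $\epsilon/y\to0$ and $yp\Delta\to0$. For $|w|\le1$ and $0<\rho<1$ we have $|1-\rho w|^2\ge\rho|1-w|^2$. Factorizing $a$ gives

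$$|a(\rho z)|^2\ge\rho^{\deg a}|a(z)|^2,\qquad|z|\le1. \tag{3.1}$$

Thus $v_y:=\Pi_y*v\ge v-yp\Delta$. Also $\int v_yd\Pi=\int v\,d\Pi_{1+y}$ and $|d\Pi_{1+y}/d\Pi-1|\le y$. Hence

$$\|v_y-v\|_\Pi=2\int(v_y-v)^-d\Pi+\int(v_y-v)d\Pi\le2yp\Delta+y\Theta .$$

The density of $\Pi_y$ has logarithmic derivative at most $1/y$ in modulus, so $\|v_y'\|_\Pi\le2\Theta/y$. It follows that $\|v_y-\mathcal Av_y\|_\Pi\le C\Theta\epsilon/y$. Together these bounds give

$$\|v-\mathcal Av\|_\Pi=o_P(1). \tag{3.2}$$

*Step 2: a weighted Jensen inequality.* Fix $K\ge2$ and put $J=|F/\tilde g|^2$. Let $B$ be the union of the cells on which $\mathcal A(J\wedge K)<1-2e^{-K}$. Since $\mathbb E(|G|^2\wedge K)=1-e^{-K}$, Lemma 2.2 gives $\Pi(B)=o_P(1)$. Define $w=1$ on $B$ and $w=(J\wedge K)/\mathcal A(J\wedge K)$ elsewhere. Then $\mathcal Aw=1$ and $0<w\le2K$ almost everywhere.

Let $\Psi=\log((1+x^2)|\tilde g|^2/2)$. The minimum phase property and $\int\log(1+x^2)d\Pi=\log4$ give $\int\Psi d\Pi=\log(2\tilde g(i)^2)$. Jensen's inequality for the probability measure $w\,d\Pi$ yields

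$$\log\int|a|^2d\mu=\log\int e^{v+\Psi}J\,d\Pi\ge\int w(v+\Psi)d\Pi+\int w\log(J/w)\,d\Pi .$$

Since $\mathcal Aw=1$, the first integral on the right differs from $\int(v+\Psi)d\Pi=\log(2\tilde g(i)^2)$ by at most

$$2K\big(\|v-\mathcal Av\|_\Pi+\|\Psi-\mathcal A\Psi\|_\Pi\big)=o_P(1).$$

The second is at least

$$\log(1-2e^{-K})-2\int_B(\log^-|F|+\log^+|\tilde g|)\,d\Pi=\log(1-2e^{-K})-o_P(1),$$

by Theorem 2.3. Now let $K\to\infty$. □

*Proof of Theorem 3.1.* Put $\varphi_k^*=\hat\phi_k/\sqrt{\hat v_k}$ and $\varphi_k(z)=z^k\varphi_k^*(1/z)$. The $\varphi_k$ are the orthonormal polynomials of $\mu$, and $\varphi_k^*$ has no zeros in the closed disc. With $A_k(\zeta)=\Delta^{-1/2}\varphi_k^*(e^{i\zeta\Delta})$ we have

$$\mathcal F\hat g_k=s/A_k,\qquad\int\hat g_k(t)\hat g_k(t+h)dt=R_n(h)\quad\text{for }|h|\le k\Delta. \tag{3.3}$$

The second identity holds because a Yule–Walker fit reproduces $\hat\gamma(0),\dots,\hat\gamma(k)$. The Christoffel–Darboux formula (Simon (2005), Section 2.2) reads

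$$S_k:=\frac{1-r^2}{\Delta}\sum_{j<k}\varphi_j(r)^2=\frac{\varphi_k^*(r)^2-\varphi_k(r)^2}\Delta=(1-\beta_k^2)A_k(i)^2. \tag{3.4}$$

The infimum in Proposition 3.3 equals $1/\sum_{j\le p}\varphi_j(r)^2$. Therefore

$$S_{p+1}=(1-r^2)\sum_{k=0}^p\beta_k^2A_k(i)^2\le\tilde g(i)^{-2}+o_P(1). \tag{3.5}$$

By (3.3) and the Cauchy–Schwarz inequality, $A_k(i)^2\ge2s(i)^2/R_n(0)$. This proves (ii).

Suppose that $k$ is as in (i) and $\beta_k=o_P(1)$. By (3.3)–(3.5), $\mathcal F\hat g_k(i)\ge\tilde g(i)-o_P(1)$. Pass to a subsequence along which, almost surely, (2.2) holds, $k\Delta\to\infty$ and $\liminf\mathcal F\hat g_k(i)\ge\tilde g(i)$. By (3.3), $\|\hat g_k\|\to\|g\|$ and $\int\chi|\mathcal F\hat g_k|^2\to\int\chi|\tilde g|^2$ for every Schwartz function $\chi\ge0$.

Let $h$ be a weak limit point of $\hat g_k$. Weak lower semicontinuity gives $|\tilde h|\le|\tilde g|$ almost everywhere on $\mathbb R$. By (1.2) the same inequality holds in the upper half-plane. But $\tilde h(i)\ge\tilde g(i)$, so the maximum principle forces $h=g$. Weak convergence and convergence of norms give strong convergence. This proves sufficiency in (i).

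By (ii), $\beta_k=o_P(1)$ both for $k=\hat k$ and for $k$ drawn uniformly from $\{1,\dots,p\}$, independently of the data. Since $\|\hat g_k\|^2=R_n(0)=O_P(1)$ for all $k$, (iii) follows.

Finally, suppose that $k$ is as in (i) and $\hat g_k$ is consistent. Then $A_k(i)^2\xrightarrow{P}\tilde g(i)^{-2}$. Choose deterministic $p'\le p$ with $p'\Delta\to\infty$ and $\mathbb P(k\ge p')\to1$, and let $k'$ be the order selected in (iii) for $p'$. With probability tending to one $S_k\ge S_{k'}$, and $S_{k'}\xrightarrow{P}\tilde g(i)^{-2}$ by (3.4). Hence $1-\beta_k^2=S_k/A_k(i)^2\xrightarrow{P}1$. □

## 4 Recovery of the driving noise

Form the residuals $\hat Z_j=X_j-\sum_{l=1}^k\hat\phi_{kl}X_{j-l}$, treating observations outside $1,\dots,n$ as zero. Let $\hat M$ be the continuous function with $\hat M_0=0$ and slope $\hat Z_j/\sqrt{\Delta\hat v_k}$ on $[j\Delta,(j+1)\Delta)$. This is the construction of Ferrazzano and Fuchs (2013), with fitted residuals in place of exact innovations.

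**Theorem 4.1.** *Let $k$ be as in Theorem 3.1(i), with $\beta_k\xrightarrow{P}0$; for instance $k=\hat k$. Then for every $h>0$,*

$$\frac1T\int_0^{T-h}\big|(\hat M_{t+h}-\hat M_t)-(M_{t+h}-M_t)\big|^2dt\xrightarrow{P}0 .$$

*Proof.* The derivative of $\hat M$ has transform $\sqrt TU$, where $U=A_kF$. By Plancherel's theorem the left side is at most

$$\frac1{2\pi}\int|U-N|^2\frac{4\sin^2(hx/2)}{x^2}dx\le C_h\int|U-N|^2d\Pi .$$

Theorem 3.1 and (3.3) give $A_k\tilde g\to1$ in $\mathbb P\otimes\Pi$-measure. By Lemma 2.1, $U-N\to0$ in the same sense.

Khrushchev's formula (Khrushchev (2001); Simon (2005), Section 9.2) states that there is an analytic $f_k$ with $|f_k|\le1$ such that

$$\int\frac{w+z}{w-z}|\varphi_k(w)|^2\mu(dw)=\frac{1+zf_k(z)\varphi_k(z)/\varphi_k^*(z)}{1-zf_k(z)\varphi_k(z)/\varphi_k^*(z)},\qquad|z|<1 .$$

Take real parts at $z=r$, and use

$$\frac{1-r^2}{|e^{ix\Delta}-r|^2}=\sum_{l\in\mathbb Z}\frac{2\Delta}{\Delta^2+(x\Delta+2\pi l)^2}\ge\frac2{\Delta(1+x^2)} .$$

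This gives $\int|U|^2d\Pi\le(1+\beta_k)/(1-\beta_k)=1+o_P(1)$.

Under $\mathbb P\otimes\Pi$, the variable $|N|^2$ has mean one and converges in law to $|G|^2$, so it is uniformly integrable. Lemma 2.2 then gives $\int|N|^2d\Pi\xrightarrow{P}1$. Fix $\eta\in(0,1)$ and let $B=\{x:|U-N|>\eta\}$. Then $\int_B|N|^2d\Pi=o_P(1)$, and so $\int_{B^c}|U|^2d\Pi\ge(1-\eta)^2-o_P(1)$. Hence $\int_B|U|^2d\Pi\le2\eta+o_P(1)$, and $\int|U-N|^2d\Pi\le5\eta+o_P(1)$. □

**Remark 4.2.** By Theorem 4.1 and ergodicity, the empirical law over $t$ of $(\hat M_{t+h_j}-\hat M_t)_{j\le d}$ converges weakly, in probability, to the law of $(M_{h_j}-M_0)_{j\le d}$. One autoregressive fit therefore estimates both ingredients of (1.1): the kernel and all finite-dimensional distributions of the noise.

## 5 The choice of the autoregressive order

Neither condition on $p$ can be dropped, and the exceptional orders permitted by Theorem 3.1 do occur.

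**Proposition 5.1.** *Let $M$ be Brownian motion and let $k$ be deterministic. Then $\|\hat g_k-g\|$ fails to converge to zero in probability in each of the following cases:*

*(a) for $g=\mathbf 1_{[0,1]}$, if $k\Delta$ is bounded;*

*(b) for every $g$, if $k\ge cn$ with $c>0$;*

*(c) for some $g$ and some sequence $(n,\Delta,k)$ with $k\Delta\to\infty$ and $k/n\to0$.*

*Proof.* (a) By (3.1) and (3.3), consistency would give $|\tilde g(x+i)|\le C|\tilde g(x+iy)|$ for $0<y<1$. This is false at $x=2\pi$ as $y\to0$.

(b) Let $\mathcal K$ be the probability density with transform $(1-|h|/(cT))^+$. By (3.3), $\mathcal K*|F|^2=\mathcal K*|\mathcal F\hat g_k|^2$. Under consistency this tends to $|\tilde g|^2$ in $L^1$, in probability. By Lemma 2.1, $\mathbb E|N|^2=1$ and continuity of translation in $L^1$,

$$\mathbb E\int\big|\mathcal K*|F|^2-|\tilde g|^2\,(\mathcal K*|N|^2)\big|dx\to0 .$$

So $\mathcal K*|N|^2\to1$ in $\mathbb P\otimes\Pi$-measure. However, $\mathcal K*|N|^2(x)-1$ is the double Wiener integral over $[0,T]^2$ of

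$$T^{-1}\big(1-|u-u'|/(cT)\big)^+\cos x(u-u').$$

Its variance is bounded above and away from zero, uniformly in $x$ and $T$, and its fourth moment is bounded. The Paley–Zygmund inequality gives a contradiction.

(c) Put $\Omega_j=4^{j^2}$, $\Delta=(\Omega_j\Omega_{j+1})^{-1/2}$ and $k=j/\Delta$. Let $|\tilde g(x)|^2=\ell(x)/(1+x^2)$, where $\ell(x)=1+\frac12\cos jx$ for $\Omega_j\le|x|<\Omega_{j+1}$, and $\ell=1$ for $|x|<\Omega_1$.

The sampled sequence has spectral measure $c_j\ell_j(\theta)|1-re^{i\theta}|^{-2}d\theta/2\pi$. Here $\ell_j(\theta)$ is the mean of the values $\ell((\theta+2\pi l)/\Delta)$ with weights proportional to $(\Delta^2+(\theta+2\pi l)^2)^{-1}$. Thus $\frac12\le\ell_j\le\frac32$, and $\ell_j-1-\frac12\cos k\theta\to0$ in $L^2$.

The prediction variance $v_m$ of order $m$ is the minimum of $c_j\int|b|^2\ell_j\,d\theta/2\pi$ over $b(z)=a(z)/(1-rz)$ with $\deg a\le m$ and $a(0)=1$. The choice $b=1-z^k/4$ gives $v_{k+1}/c_j\le15/16+o(1)$.

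For $m=k$, the minimizer has bounded $L^2$ norm, and its coefficients satisfy $b_l=r^{l-k}b_k$ for $l\ge k$. Hence $b_k\to0$ and $\int b\ell_j\,d\theta/2\pi\to1$. The Cauchy–Schwarz inequality gives $v_k/c_j\ge1-o(1)$. So the partial autocorrelation at lag $k+1$ has modulus at least $1/4-o(1)$.

Choose $n$ so large that $k/n\to0$ and the sample partial autocorrelation $\hat\alpha$ satisfies $\mathbb P(|\hat\alpha|>1/5)\to1$. For $q_k=\varphi_k(r)/\varphi_k^*(r)$, the Durbin–Levinson recursion gives $q_{k+1}=(rq_k-\hat\alpha)/(1-\hat\alpha rq_k)$. Thus $\beta_k$ and $\beta_{k+1}$ cannot both tend to zero. By Theorem 3.1(i), one of these two orders gives an inconsistent estimator. □

Part (c) has a deterministic relative. Continuous analogues of $\varphi_k^*$ need not converge under Szegő's condition, although they do so along suitable subsequences; see Teplyaev (2005) and Denisov (2006). That theory suggested the statistic $\beta_k$.

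Despite (b), the limiting case $k=\infty$ can be corrected on bounded intervals. Let $\hat g_\infty$ be the minimum phase function with $|\mathcal F\hat g_\infty|=|F|$. It is the spectral factor of the raw periodogram, and involves no order or bandwidth. Let $\gamma_E$ be Euler's constant, which plays the same role in the innovation variance estimator of Davis and Jones (1968).

**Theorem 5.2.** *For every process (1.1) with minimum phase kernel and every $\tau<\infty$, we have $\|e^{\gamma_E/2}\hat g_\infty-g\|_\tau\xrightarrow{P}0$.*

*Proof.* Fix $y>0$, and apply Lemma 2.2 with $\chi(z)$ equal to $\log|z|$ truncated to $[-K,K]$. The density $d\Pi_y/d\Pi$ is bounded and continuous. The truncation can be removed by Theorem 2.3, the bound $\|F\|=O_P(1)$ and $\log|\tilde g|\in L^1(\Pi)$. We obtain

$$\log\frac{\mathcal F\hat g_\infty(iy)}{\tilde g(iy)}=\int\log|F/\tilde g|\,d\Pi_y\xrightarrow{P}\mathbb E\log|G|=-\gamma_E/2 .$$

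Pass to a subsequence along which, almost surely, this holds for all rational $y$ and (2.2) holds. Then $\hat g_\infty$ is bounded in $L^2$ and converges weakly to $e^{-\gamma_E/2}g$. By (2.2) the measures $|F|^2dx$ are tight. The Kolmogorov–Riesz criterion makes the sequence relatively compact in $L^2[0,\tau]$, and the result follows. □

## 6 Minimax rates and efficiency for Gaussian CMA processes

In this section $M$ is Brownian motion. Fix $\nu>1/2$, $C_0>0$ and $\tau>0$. Let $\mathcal G$ be the class of minimum phase kernels with

$$|\tilde g(x)|^2=(1+x^2)^{-\nu}e^{\ell(x)},\qquad\|\ell\|_{C^2(\mathbb R)}<C_0 .$$

Any gamma kernel of index $\nu$ belongs to $\mathcal G$ for large enough $C_0$. So does any causal invertible CARMA kernel whose two orders differ by $\nu$. Put

$$\delta^2=\int\frac{\min(1,\Delta^2x^2)}{(1+x^2)^\nu}dx\asymp\begin{cases}\Delta^{2\nu-1},&\nu<3/2,\\ \Delta^2\log(1/\Delta),&\nu=3/2,\\ \Delta^2,&\nu>3/2.\end{cases}$$

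Up to constants, $\delta^2$ is the structure function $\mathbb E(Y_\Delta-Y_0)^2$.

We use a tapered spectral estimate of the type introduced by Welch (1967). Fix a nonzero $w\in C_c^\infty(0,1)$ with $w\ge0$. Let $m=\lceil T^{1/3}/\Delta\rceil$, and take $w_j$ proportional to $w(j/m)$ with $\sum w_j^2=1$. Put

$$\hat f(x)=\frac\Delta{n-m+1}\sum_{t=0}^{n-m}\Big|\sum_{j=1}^mw_jX_{t+j}e^{ixj\Delta}\Big|^2 .$$

Let $\check g$ be the minimum phase function with $|\mathcal F\check g|^2=|s|^2\hat f$. It is the step function (1.3) for the estimated spectrum, and it does not depend on $\nu$, $C_0$ or $\tau$. Write $\Sigma(g)=\int_0^\tau\int_0^tg(u)^2du\,dt$. The next theorem is proved in the Appendix.

**Theorem 6.1.** *(i) With the infimum taken over all estimators based on $X_1,\dots,X_n$,*

$$\sup_{g\in\mathcal G}\mathbb E\|\check g-g\|_\tau^2\ \asymp\ \inf_{\bar g}\sup_{g\in\mathcal G}\mathbb E\|\bar g-g\|_\tau^2\ \asymp\ T^{-1}+\delta^2 .$$

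*(ii) If $T\delta^2\to0$, then for every $g\in\mathcal G$,*

$$\sqrt T(\check g-g)\Rightarrow\Big(\int_0^tg(t-u)dW_u\Big)_{0\le t\le\tau}\quad\text{in }L^2[0,\tau],$$

*where $W$ is standard Brownian motion. Moreover $T\,\mathbb E\|\check g-g\|_\tau^2\to\Sigma(g)$, uniformly on $\mathcal G$.*

*(iii) For all estimators $\bar g$, all $g\in\mathcal G$ and all $\eta>0$,*

$$\liminf_n\ \sup_{g'\in\mathcal G,\ \|g'-g\|<\eta}T\,\mathbb E_{g'}\|\bar g-g'\|_\tau^2\ge\Sigma(g).$$

**Remark 6.2.** For $\nu>3/2$ we have $T\delta^2\asymp n\Delta^3$. The condition $n\Delta^3\to0$ of Brockwell et al. (2013) therefore marks a limit of the nonparametric problem itself. If $n\Delta^3\to\infty$, no estimator attains the rate $\sqrt T$ uniformly on $\mathcal G$, however large $\nu$ is. For Kolmogorov's spectrum, $\nu=5/6$, the minimax risk has order $T^{-1}+\Delta^{2/3}$.

## 7 Conclusions

Finite variance and minimum phase are enough for a long autoregression to recover both the kernel and the noise in (1.1). The fitted memory must be long in absolute time and short relative to the record. Within that range all but a vanishing fraction of the orders work, and $\beta_k$ identifies them. For Gaussian power-law spectra, the minimax risk is of the order of $1/T$ plus the structure function at lag $\Delta$.

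Our results concern $L^2$ loss, not pointwise convergence. We have not treated volatility that depends on $L$, or rates for drivers with jumps.

## Appendix

### Proof of Theorem 2.3

Put $\Omega=T^{1/8}$. The integral in the theorem is at most $I_1+I_2+I_3$, where

$$I_1=\int_{|x|>\Omega}\log^-|F|\,d\Pi,\qquad I_2=\int_{-\Omega}^\Omega(\log^-|F|-T^{5/4})^+dx,$$

$$I_3=\int\big(\min(\log^-|F|,T^{5/4})-K\big)^+d\Pi .$$

We bound $I_1$ and $I_2$ pathwise, and $I_3$ in conditional expectation.

*Step 1: $I_1=o_P(1)$.* Let $h_n(t)=e^{-t}Y^\sharp(t)$ and $h(t)=e^{-t}Y_t\mathbf 1_{t>0}$, so that $\mathbb E\|h_n-h\|^2\to0$. In this step and the next, pass to a subsequence along which $h_n\to h$ in $L^2$ and (2.2) holds, almost surely. Constants may depend on the sample path.

By ergodicity, $t_0=\inf\operatorname{supp}h$ is finite almost surely. By mean-square continuity, $X_j$ is the limit in probability of the averages of $Y$ over shrinking intervals ending at $j\Delta$. Hence $X_j=0$ almost surely on $\{j\Delta<t_0\}$, and every $h_n$ vanishes on $[0,t_0)$. Applying (1.2) to $h_n(\cdot+t_0)$ gives

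$$\frac1y\int\log^-|\tilde h_n|\,d\Pi_y\le\frac{2\|h_n\|^2}{y^2}-\frac{\log|\tilde h_n(iy)|}y-t_0 .$$

The left side decreases in $y$. The classical mean type formula states that $\limsup_{y\to\infty}y^{-1}\log|\tilde h(iy)|=-t_0$ (de Branges (1968), Chapter 1). Let first $n\to\infty$ and then $y\to\infty$ along a sequence attaining this limit. We find that $\int\log^-|\tilde h_n|\,d\Pi_{\Omega-1}=o(\Omega)$.

Now $\tilde h_n(x)=\sqrt TF(x+i)$ and $\Pi_\Omega=\Pi_{\Omega-1}*\Pi_1$. By (1.2),

$$\int\log|F|\,d\Pi_\Omega\ge\int\log|\tilde h_n|\,d\Pi_{\Omega-1}-\tfrac12\log T\ge-o(\Omega).$$

As $\|F\|$ is bounded, $\int\log^-|F|\,d\Pi_\Omega=o(\Omega)$. Finally $d\Pi\le(2/\Omega)d\Pi_\Omega$ on $|x|>\Omega$, so $I_1\to0$.

*Step 2: $I_2=o_P(1)$.* We use the usual argument for Cartan's minimum modulus estimate. The function $F$ is entire, and $|F(\zeta)|\le\sqrt{TR_n(0)}\,e^{2T|\zeta|}$. Choose $y>0$ with $\tilde h(iy)\ne0$ and put $\zeta_0=i(1+y)$. Then $|F(\zeta_0)|\ge cT^{-1/2}$ eventually.

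Thus, with $H=C\Omega T$, we have $\log|F|\le H$ on $|\zeta-\zeta_0|\le8\Omega$ and $\log|F(\zeta_0)|\ge-H$. By Jensen's formula, $F$ has at most $CH$ zeros $\zeta_j$ in $|\zeta-\zeta_0|<4\Omega$. Divide $F$ by their Blaschke product for this disc and apply Harnack's inequality. This yields

$$\log^-|F(x)|\le CH+\sum_j\log\frac{8\Omega}{|x-\zeta_j|},\qquad|x|\le\Omega .$$

By Minkowski's inequality, $\int_{-\Omega}^\Omega(\log^-|F|)^{12}dx\le C\Omega H^{12}$. Therefore $I_2\le C\Omega H^{12}T^{-55/4}=O(T^{-1/8})$.

*Step 3: kernels close to $g$.* Suppose $k_n\to g$ in $L^2(0,\infty)$. Then $\log^+|\tilde k_n|\to\log^+|\tilde g|$ in $L^1(\Pi)$. By (1.2) and the minimum phase property,

$$\int\log|\tilde k_n|\,d\Pi\ge\log|\tilde k_n(i)|\to\int\log|\tilde g|\,d\Pi .$$

So $\limsup\int\log^-|\tilde k_n|d\Pi\le\int\log^-|\tilde g|d\Pi$. Convergence in measure and Scheffé's lemma give

$$\|\log^-|\tilde k_n|-\log^-|\tilde g|\|_\Pi\to0. \tag{A.1}$$

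Choose $a>0$ with $\mathbb P(a\le\sigma_0\le2a)>0$. By Lemma 2.1 and ergodicity, there are $\epsilon_n\to0$ such that

$$\mathcal U=\{u\in[0,T]:\|g_u-g\|\le\epsilon_n,\ a\le\sigma_u\le2a\}$$

has measure at least $cT$ with probability tending to one. From now on we condition on a path of $\sigma$ in this event. All bounds are uniform in that path.

Suppose first that $L$ has jumps. Choose $b\ne0$ such that the Lévy measure charges $\Xi=\{\xi:1\le\xi/b\le2\}$. By (2.1) and the Lévy–Itô decomposition, $\sqrt TF(x)$ is the sum of a compound Poisson variable $S$ and an independent variable. The Poisson parameter of $S$ is at least $cT$, and its terms are distributed as

$$V(x)=\xi\sigma_ue^{ixu}\tilde g_u(x).$$

Here $u$ is uniform on $\mathcal U$, and $\xi$ independently follows the normalized Lévy measure on $\Xi$.

Let $\kappa(x)$ be the smallest median of $|V(x)|$. Then $(\log^-\kappa-K)^+\le2\mathbb E(\log^-|V|-K)^+$. Since (A.1) applies to every choice $k_n=g_{u_n}$ with $u_n\in\mathcal U$,

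$$\lim_{K\to\infty}\limsup_n\int(\log^-\kappa-K)^+d\Pi=0. \tag{A.2}$$

Let $V'$ be an independent copy of $V$, built from $(u',\xi')$. If $u'\ge u+4$, then $|V-V'|=|\tilde k|$, where

$$k=\xi\sigma_ug_u-\xi'\sigma_{u'}g_{u'}(\cdot-u'+u)\in L^2(0,\infty).$$

For large $n$ we have $\|k\|\le C$ and $|\tilde k(i)|\ge a|b|\tilde g(i)(\frac12-8e^{-4})$. So (1.2) gives $\int\log^-|\tilde k|d\Pi\le C$. The case $u\ge u'+4$ is symmetric. With $q_x(t)=\mathbb P(|V(x)-V'(x)|\le t,\ |u-u'|\ge4)$, we conclude that

$$\int\!\!\int_0^\infty q_x(e^{-v})\,dv\,\Pi(dx)\le C,\qquad\mathbb P(|V(x)-V'(x)|\le t)\le q_x(t)+C/T. \tag{A.3}$$

*Step 4: a concentration bound.* Fix $x$ with $\kappa=\kappa(x)>0$, and write $Q(Z;t)=\sup_z\mathbb P(|Z-z|\le t)$. We prove a bound of the type due to Kesten (1969). Write the law of $V$ as the mean of two laws, carried by $\{|z|\ge\kappa\}$ and $\{|z|\le\kappa\}$. Correspondingly $S=S^++S^-$, with independent compound Poisson summands.

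For one of the directions $\pm1,\pm i$, at least a quarter of the intensity of $S^+$ consists of terms whose projection on that direction is at least $\kappa/\sqrt2$. The partial sums of these projections increase by at least $\kappa/\sqrt2$ at each step. They are evaluated at an independent Poisson index, whose atoms are at most $CT^{-1/2}$. Hence

$$Q(S;t)\le Q(S^+;t)\le CT^{-1/2}t/\kappa,\qquad t\ge\kappa .$$

Now let $t<\kappa$. Except with probability $Ce^{-cT}$, $S^-$ has at least two terms $V_1,V_2$. Condition on the number of its terms and on the remaining terms. Since $|V_1+V_2|\le2\kappa$,

$$Q(S;t)\le Ce^{-cT}+Q(S^+;3\kappa)\,Q(V_1+V_2;t).$$

Tile the plane by squares $D$ of diameter $t$. For each $D$, only a bounded number of squares $D'$ are such that $D+D'$ meets a given disc of radius $t$. By the Cauchy–Schwarz inequality,

$$Q(V_1+V_2;t)\le C\sum_D\mathbb P(V_1\in D)^2\le C\,\mathbb P(|V_1-V_2|\le t)\le4C\,\mathbb P(|V-V'|\le t).$$

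Combining the two ranges with (A.3), we obtain for every $t>0$

$$\mathbb P(|F(x)|\le t)\le Ct/\kappa(x)+CT^{-1/2}q_x(t\sqrt T)+CT^{-3/2}. \tag{A.4}$$

If $L$ has no jumps, it is Brownian motion. Define $V$ and $\kappa$ with $\xi=1$; then (A.2) still holds. Now $F(x)$ is conditionally Gaussian with $\mathbb E|F(x)|^2\ge c\kappa(x)^2$, so (A.4) holds with $q_x=0$.

*Step 5: the bound on $I_3$.* Put $t=e^{-v}$ in (A.4), cap the first term at 1, and integrate over $K\le v\le T^{5/4}$ and then with respect to $\Pi$. By (A.3),

$$\mathbb E(I_3\mid\sigma)\le\int(\log^-\kappa-K/2)^+d\Pi+Ce^{-K/2}+CT^{-1/2}(1+\log T)+CT^{-1/4}.$$

Now (A.2) and Markov's inequality complete the proof. □

### Proof of Theorem 6.1

Write $f=|\tilde g|^2$, $f_\Delta(x)=\sum_lf(x+2\pi l/\Delta)$ and $\langle x\rangle=(1+x^2)^{1/2}$. Put $\alpha=\min(2\nu,2)>1$ and $D=m\Delta\asymp T^{1/3}$. Let $x_0$ be the reduction of $x$ modulo $2\pi/\Delta$ to the band $I=[-\pi/\Delta,\pi/\Delta)$. Constants are uniform over $\mathcal G$.

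The inequalities

$$|f'|+|f''|\le Cf,\qquad f(x+u)\le C\langle u\rangle^{2\nu}f(x) \tag{A.5}$$

hold for $f$ and, by summation, for $f_\Delta$. Also $f_\Delta(x)\asymp\langle x_0\rangle^{-2\nu}$ and $|s(x)|\asymp|x_0/x|$. The function $g^\Delta$ is minimum phase, and

$$|\mathcal Fg^\Delta|^2=|s|^2f_\Delta\le C\langle x\rangle^{-\alpha}. \tag{A.6}$$

For even $\lambda$ define

$$\mathcal C\lambda(x)=\frac{\lambda(x)}2+\frac{ix}\pi\,{\rm p.v.}\!\int_0^\infty\frac{\lambda(u)}{x^2-u^2}du .$$

Multiplying a spectrum by $e^\lambda$ multiplies the transform of its minimum phase kernel by $\exp(\mathcal C\lambda)$. Let $m_q(\lambda,R)=(R^{-1}\mathbb E\int_0^R|\lambda|^q)^{1/q}$. Apply M. Riesz's theorem to the part of $\lambda$ on $|u|\le2R$, and bound the remaining integral on dyadic intervals. For $1<q<\infty$ this gives

$$m_q(\mathcal C\lambda,R)\le C_q\sum_{j\ge1}2^{-j}m_q(\lambda,2^jR). \tag{A.7}$$

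*Step 1: the discretization error.* Let $b=\log(|s|^2f_\Delta/f)$. On $I$ we have $0\le f_\Delta-f\le C\Delta^{2\nu}$, so $|b|\le C(\Delta\langle x\rangle)^\alpha$. Off $I$ we have $|b|\le C(1+|\log|s||)$. Hence

$$m_2(b,R)\le C\min\{(\Delta R)^\alpha,(\Delta R)^{1/2}\},\qquad R\ge1 .$$

By (A.7), $m_2(\mathcal Cb,R)\le C\Delta R$ for $1\le R\le2/\Delta$. On $|x|\le1/\Delta$ the function $b$ is bounded, so $|\mathcal Fg^\Delta-\tilde g|\le C|\tilde g||\mathcal Cb|$. This range contributes at most

$$C\sum_{1\le R=2^j\le2/\Delta}R^{1-2\nu}(\Delta R)^2\le C\delta^2$$

to the squared error. Summing over the translates of $I$ shows that $\int_{|x|>1/\Delta}(|s|^2f_\Delta+f)\le C\delta^2$. Thus

$$\|g^\Delta-g\|\le C\delta. \tag{A.8}$$

*Step 2: the spectral estimate.* Let $H(x)=\sqrt\Delta\sum_jw_je^{ixj\Delta}$. Then $|H|$ is even and $\int_I|H|^2=2\pi$. Summation by parts gives $|H(x)|\le C_q\sqrt D(1+D|x_0|)^{-q}$ for every $q$. Put $\xi=\hat f/f_\Delta-1$. Since $\mathbb E\hat f(x)=(2\pi)^{-1}\int_I|H(u)|^2f_\Delta(x+u)du$, Taylor's formula and (A.5) give $|\mathbb E\xi|\le CD^{-2}$.

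Write $X_j=\int_Ie^{iuj\Delta}\sqrt{f_\Delta(u)}Z(du)$ with $\mathbb E|Z(du)|^2=du/2\pi$. The variables $\varepsilon_j=\sqrt\Delta\int_Ie^{iuj\Delta}Z(du)$ are independent standard normal. The variable $1+\xi(x)$ is a quadratic form in $Z$ with kernel $E(u-u')H_x(u)\overline{H_x(u')}$, where

$$H_x(u)=H(x+u)\sqrt{\frac{f_\Delta(u)}{f_\Delta(x)}},\qquad E(u)=\frac1{n-m+1}\sum_{t=0}^{n-m}e^{iut\Delta}.$$

Let $1+\xi^0(x)$ be the form obtained on replacing $H_x(u)$ by $H(x+u)$. It is $\hat f(x)$ computed from the data $\varepsilon_j/\sqrt\Delta$. With $\kappa(x)=\sqrt D/(1+D|x_0|)$, (A.5) gives

$$|H_x(u)|+D|H_x(u)-H(x+u)|\le C\kappa(x+u).$$

Moreover $\int_I|E|^2\le C/T$, $\int_I\kappa^2\le C$ and $\int_I\kappa^4\le CD$.

The variance of a Gaussian quadratic form is at most a constant times the squared $L^2$ norm of its kernel. So $\operatorname{Var}\xi(x)\le CD/T$. For $\phi\in L^2(I)$, Young's convolution inequality, applied for each fixed value of $u-u'$, gives

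$$\operatorname{Var}\int_I\phi\,\xi+D^2\operatorname{Var}\int_I\phi\,(\xi-\xi^0)\le\frac CT\int_I|\phi|^2. \tag{A.9}$$

By Gaussian hypercontractivity, $(\mathbb E|\xi(x)|^q)^{1/q}\le C_qT^{-1/3}$.

Let $\lambda=\log(1+\xi)$. The ratio $\hat f/\mathbb E\hat f$ is a convex combination of $\chi_1^2$ variables. By Jensen's inequality its moment of order $-1/4$ is bounded, so all moments of $\lambda(x)$ are bounded. Since $|\lambda-\xi|\le C\xi^2(1+|\lambda|)$,

$$m_q(\lambda,R)\le C_qT^{-1/3},\qquad m_q(\lambda-\xi+\mathbb E\xi,R)\le C_qT^{-2/3}. \tag{A.10}$$

*Step 3: linearization.* Write

$$\mathcal F\check g=\mathcal Fg^\Delta\exp(\mathcal C\lambda)=\mathcal Fg^\Delta\,\big(1+\mathcal C(\xi-\mathbb E\xi)+\rho\big).$$

Then $|\rho|\le(1+e^{\lambda/2})|\mathcal C\lambda|^2+|\mathcal C(\lambda-\xi+\mathbb E\xi)|$. By (A.7), (A.10) and Hölder's inequality, $m_2(\rho,R)\le CT^{-2/3}$ for all $R$.

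Expand $\xi-\mathbb E\xi=\sum_jc_je^{ixj\Delta}$. For $h\in L^2(0,\infty)$ put

$$\Gamma_h=\tfrac12c_0h+\sum_{j\ge1}c_jh(\cdot-j\Delta),$$

so that $\mathcal F\Gamma_h=\tilde h\,\mathcal C(\xi-\mathbb E\xi)$. Define $c_j^0$ and $\Gamma^0_h$ from $\xi^0$ in the same way. By (A.6) and dyadic summation,

$$\mathbb E\|\check g-g^\Delta-\Gamma_{g^\Delta}\|^2\le CT^{-4/3}. \tag{A.11}$$

By Parseval's identity, (A.9) says that $\operatorname{Var}\sum a_jc_j+D^2\operatorname{Var}\sum a_j(c_j-c_j^0)\le Cn^{-1}\sum a_j^2$. Only $j\le\tau/\Delta$ contribute on $[0,\tau]$, so

$$\mathbb E\|\Gamma_h\|_\tau^2+D^2\,\mathbb E\|\Gamma_h-\Gamma_h^0\|_\tau^2\le C\|h\|^2/T. \tag{A.12}$$

The upper bound in (i) follows from (A.8), (A.11) and (A.12).

*Step 4: proof of (ii).* If $T\delta^2\to0$, the same three bounds give $T\,\mathbb E\|\check g-g-\Gamma_g^0\|_\tau^2\to0$, uniformly on $\mathcal G$. Explicitly,

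$$c_j^0=\frac1{n-m+1}\sum_{l=1}^n\omega_{lj}(\varepsilon_l\varepsilon_{l+j}-\mathbf 1_{j=0}),\qquad\omega_{lj}=\sum_{t=0}^{n-m}w_{l-t}w_{l+j-t}\in[0,1].$$

Here $\omega_{lj}\to1$ uniformly for $m\le l\le n-m$ and $0\le j\le\tau/\Delta$. The $c_j^0$, $j\ge0$, are uncorrelated. We have $n\operatorname{Var}c_j^0\to1$ uniformly for $1\le j\le\tau/\Delta$, and $n\operatorname{Var}c_0^0=O(1)$. Therefore, uniformly on $\mathcal G$,

$$T\,\mathbb E\|\Gamma_g^0\|_\tau^2=\Delta\sum_{1\le j\le\tau/\Delta}\int_0^{\tau-j\Delta}g^2+o(1)=\Sigma(g)+o(1).$$

For $\phi\in L^2[0,\tau]$, the function $a(u)=\int_0^\tau\phi(t)g(t-u)dt$ is continuous and vanishes for $u\ge\tau$. The variable $\sqrt T\int_0^\tau\phi\,\Gamma_g^0$ is a centred Gaussian quadratic form with variance tending to $\int_0^\tau a^2$. Its matrix has operator norm at most $C\sqrt Tn^{-1}\sum_{j\ge0}|a(j\Delta)|=O(T^{-1/2})$. So it converges in law to $\int_0^\tau a\,dW$.

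Thus all linear functionals converge together with their variances, and the expected squared norm converges to that of the claimed limit. The last two facts give tightness in $L^2[0,\tau]$, which proves (ii).

*Step 5: proof of (iii).* Take an orthonormal basis $(h_j)$ of $L^2[0,\tau]$ consisting of real functions in $C_c^\infty(0,\tau)$. Fix $J$ and define $\tilde g_\vartheta=\tilde g\exp(\sum_{j\le J}\vartheta_j\tilde h_j)$. For small $\vartheta$ we have $g_\vartheta\in\mathcal G$, and $\partial_jg_\vartheta=h_j*g_\vartheta$. Put $f_\vartheta=|\tilde g_\vartheta|^2$.

Let $\psi$ be a real Schwartz function with $|\psi|\le\psi(0)=1$ and transform supported in $[-1,1]$. Let $a$ lie in the span of $e^{ixj\Delta}$, $1\le j\le n$. The function $u\mapsto a(u)\psi(\sqrt T(u-x))$ is band-limited to an interval of length $T+2\sqrt T$. The Cauchy–Schwarz inequality and (A.5) give

$$|a(x)|^2f_\vartheta(x)\le\frac{T+2\sqrt T}{2\pi}\int|a(u)|^2\psi^2(\sqrt T(u-x))f_\vartheta(x)\,du\le\frac{(1+o(1))T}{2\pi}\int|a|^2f_\vartheta .$$

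So an orthonormal basis $(a_l)$ of this span in $L^2(f_\vartheta dx)$ satisfies $\sum_l|a_l|^2f_\vartheta\le(1+o(1))T/2\pi$.

The derivative $\dot\ell$ of $\log f_\vartheta$ in any unit direction has $\int\dot\ell^2=4\pi$. By Bessel's inequality, the Fisher information of the sample in that direction is

$$\frac12\sum_{l,l'}\Big|\int\dot\ell\,a_l\overline{a_{l'}}f_\vartheta\Big|^2\le\frac12\int\dot\ell^2\sum_l|a_l|^2f_\vartheta\le(1+o(1))T .$$

We now use the van Trees argument (Gill and Levit (1995)). Give $\vartheta$ a product of $\cos^2$ densities on $[-T^{-1/4},T^{-1/4}]^J$; its information is $O(\sqrt T)$. Let $\zeta_j$ be the derivative in $\vartheta_j$ of the log joint density of $\vartheta$ and the sample. The covariance matrix of $(\zeta_j)$ is at most $(1+o(1))T$ times the identity.

Put $\phi_j=h_j*g$ and $\Sigma_J=\sum_{j\le J}\|\phi_j\|_\tau^2$. Integration by parts in $\vartheta$ gives

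$$\mathbb E\int_0^\tau(\bar g-g_\vartheta)\sum_j\zeta_j\phi_j=\sum_j\mathbb E\int_0^\tau\phi_j\,\partial_jg_\vartheta\to\Sigma_J ,$$

while $\mathbb E\|\sum_j\zeta_j\phi_j\|_\tau^2\le(1+o(1))T\Sigma_J$. By the Cauchy–Schwarz inequality, the Bayes risk is at least $(1-o(1))\Sigma_J/T$. Parseval's identity gives $\Sigma_J\uparrow\Sigma(g)$ as $J\to\infty$. This proves (iii), and with it the lower bound $c/T$ in (i).

*Step 6: the lower bound $c\delta^2$.* Let $\tilde g_0=(1-ix)^{-\nu}$, so that $g_0(t)=t^{\nu-1}e^{-t}/\Gamma(\nu)$. Take a nonzero $\chi_0\ge0$ in $C_c^\infty(1,2)$, and put $\chi(u)=\chi_0(|u|-2\pi)-\chi_0(|u|)$. For small fixed $\eta>0$, let $g_1$ be the minimum phase kernel with

$$|\tilde g_1(x)|^2=|\tilde g_0(x)|^2+\eta\Delta^{2\nu}\chi(\Delta x).$$

Both kernels have the same $f_\Delta$, so the two samples have the same law. The minimax risk is therefore at least $\|g_1-g_0\|_\tau^2/4$, provided $g_1\in\mathcal G$.

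The logarithm of the ratio of the two spectra is $\lambda_\Delta(\Delta x)$, where $\lambda_\Delta(u)=\log(1+\eta(\Delta^2+u^2)^\nu\chi(u))$. So $g_1\in\mathcal G$ for small $\eta$, and

$$\tilde g_1(x)-\tilde g_0(x)=\tilde g_0(x)\rho_\Delta(\Delta x),\qquad\rho_\Delta=\exp(\mathcal C\lambda_\Delta)-1 .$$

Here $\rho_\Delta(0)=0$. As $\Delta\to0$, $\rho_\Delta\to\rho_0$ uniformly, together with two bounded derivatives, and $\rho_0$ does not vanish identically on $[1,2]$. If $\nu\ge3/2$ and $\eta$ is small, then also

$$\rho_0'(0)=-\frac{i\eta}\pi\int\chi_0(u)\big((u+2\pi)^{2\nu-2}-u^{2\nu-2}\big)du+O(\eta^2)\ne0 .$$

For $\nu>3/2$, dominated convergence shows that $(g_1-g_0)/\Delta$ tends in $L^2$ to a nonzero multiple of $g_0'$. Hence $\|g_1-g_0\|_\tau\ge c\Delta$.

For $\nu\le3/2$, Plancherel's theorem gives $\|g_1-g_0\|^2\ge c\delta^2$. When $\nu<3/2$ this comes from the range $1\le\Delta x\le2$. When $\nu=3/2$ it comes from the bound $|\rho_\Delta(u)|\ge c|u|$ near zero. In both cases the part beyond $\tau$ is negligible, because

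$$\tau^2\int_\tau^\infty(g_1-g_0)^2\le\frac1{2\pi}\int\big|(\tilde g_1-\tilde g_0)'\big|^2\le C\Delta^2=o(\delta^2).$$

Thus $\|g_1-g_0\|_\tau^2\ge c\delta^2$ in every case, which completes the proof of (i). □
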